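\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Domains of attraction]{Domains of attraction of quasistationary distributions for one-dimensional diffusions}
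\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J60; Secondary 60F10, 34B24, 40E05}
\keywords{One-dimensional diffusion, quasistationary distribution, Yaglom limit, domain of attraction}

\begin{abstract}
We determine the domain of attraction of every quasistationary distribution of a diffusion on $(0,\infty)$ with a regular or exit boundary at $0$ and a natural boundary at $\infty$. We assume only what is needed for such distributions to exist. A law is attracted to a non-minimal quasistationary distribution if and only if the ratio of their tails varies slowly, on a scale set by the mean and the variance of the absorption time. For the minimal one we give a necessary and sufficient integral test. In particular, the Yaglom limit theorem of Hening and Kolb holds without their $L^2$ hypothesis, as they conjectured.
\end{abstract}
\maketitle
\tableofcontents

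\section{Introduction and main results}

Let $(X_t)_{t\ge0}$ be a regular diffusion on $(0,\infty)$, without interior killing, with scale function $s$, speed measure $m$ and generator $\frac{d}{dm}\frac{d}{ds}$. The example to keep in mind is
\begin{equation}\label{e:sde}
dX_t=dB_t-b(X_t)\,dt,\qquad b\in C^1((0,\infty)),
\end{equation}
where $b$ may be singular at $0$. There $s'=1/\rho$ and $m(dx)=2\rho(x)\,dx$, with $\rho(x)=\exp(-2\int_1^xb)$.

Write $T_y$ for the hitting time of $y$. The process is absorbed at time $T_0$. Let $L=-\frac{d}{dm}\frac{d}{ds}$ be the selfadjoint operator in $L^2(m)$ associated with the absorbed process, and let $\lambda_0$ be the bottom of its spectrum. The following is in force in all our results.

\begin{assumption}\label{a:main}
The point $0$ is regular or exit, absorption is certain, $\infty$ is natural, and $\lambda_0>0$. With the normalisation $s(0+)=0$, the first three conditions read
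\[
\int_0^1s\,dm<\infty,\qquad s(\infty)=\infty,\qquad \int_1^\infty s\,dm=\infty .
\]
\end{assumption}

For $0$ accessible and $\infty$ inaccessible, the other cases are understood. If absorption is uncertain or $\lambda_0=0$, there is no quasistationary distribution. If $\infty$ is an entrance boundary there is exactly one, and it attracts every initial law \cite{C09,L12,HK,Y24b}.

For a probability measure $\mu$ on $(0,\infty)$ put
\[
G_\mu(t)=\Pr^\mu(T_0>t),\qquad \mu_t=\Pr^\mu(X_t\in\cdot\mid T_0>t),\qquad \bar\mu(x)=\mu((x,\infty)).
\]
We write $G_x$ when $\mu=\delta_x$.

\begin{definition}
A probability measure $\nu$ on $(0,\infty)$ is a \emph{quasistationary distribution} (QSD) if $\nu_t=\nu$ for all $t$. Its \emph{domain of attraction} is the set of all $\mu$ for which $\mu_t\to\nu$ weakly as $t\to\infty$.
\end{definition}

For $\theta\in\C$ let $\psi_\theta$ be the solution of
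\begin{equation}\label{e:psi}
\psi_\theta(x)=s(x)-\theta\int_{(0,x)}(s(x)-s(y))\psi_\theta(y)\,m(dy).
\end{equation}
Under Assumption \ref{a:main} the QSDs are exactly the measures
\[
\nu_\lambda(dx)=\lambda\psi_\lambda(x)\,m(dx),\qquad 0<\lambda\le\lambda_0,
\]
and $G_{\nu_\lambda}(t)=e^{-\lambda t}$; see \cite[Theorem 6.34]{CMSM13} and \cite[Section 2.2]{Y22}. The stochastically smallest one, $\nu_{\lambda_0}$, is called \emph{minimal}. We denote the domain of attraction of $\nu_\lambda$ by $\cD_\lambda$.

The main theorem of Hening and Kolb \cite[Theorem 1.8]{HK} concerns \eqref{e:sde} with an exit boundary at $0$. It shows that $\cD_{\lambda_0}$ contains the compactly supported laws, provided that $e^{-tL}\mathbf 1_{[\ve,z]}$ converges in $L^2(m)$ to $e^{-tL}\mathbf 1_{[0,z]}$ as $\ve\to0$. They conjecture that this proviso is superfluous. We prove their conjecture, and then identify $\cD_\lambda$ for every $\lambda\in(0,\lambda_0]$.

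\subsection{Main results}
For $\lambda>0$ let $\cL(\lambda)$ be the class of positive nonincreasing functions $F$ on $[0,\infty)$ such that $F(t+u)/F(t)\to e^{-\lambda u}$ as $t\to\infty$, for every $u$.

\begin{restatable}{theorem}{ThmYaglom}\label{t:yaglom}
\begin{itemize}
\item[i)] The laws $\mu_t$ converge weakly to a probability measure on $(0,\infty)$ if and only if $G_\mu\in\cL(\lambda)$ for some $\lambda>0$. In that case $\lambda\le\lambda_0$ and $\mu_t\to\nu_\lambda$ in total variation.
\item[ii)] If $\int\psi_{\lambda_0}\,d\mu<\infty$, and in particular if $\mu$ has bounded support, then $\mu\in\cD_{\lambda_0}$.
\end{itemize}
\end{restatable}

The real work is to turn i) into a condition on $\mu$ itself. We use the mean, the variance and the exponential moments of the absorption time:
\begin{equation}\label{e:tauv}
\begin{gathered}
\tau(x)=\E^xT_0=\int_0^x\bar m\,ds,\qquad
v(x)=\operatorname{Var}^xT_0=2\int_0^x\Big(\int_y^\infty\bar m^2\,ds\Big)s(dy),\\
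h_\theta(x)=\E^xe^{\theta T_0}\qquad(\theta<\lambda_0),
\end{gathered}
\end{equation}
where $\bar m(y)=m((y,\infty))$.

\begin{definition}
A positive function $f$ on $(0,\infty)$ belongs to the class $\cS$ if
\[
\lim_{x\to\infty}\ \sup_{y>x}\ \frac{|\log f(y)-\log f(x)|}{v(x)+\tau(y)-\tau(x)}=0 .
\]
\end{definition}

If $v$ is bounded, this is Karamata's slow variation in the variable $e^{\tau(x)}$. If $\liminf_{x\to\infty}v(x)/\tau(x)>0$, it says that $\log f=o(\tau)$. Growth rates between these extremes also occur (Section \ref{s:appl}).

\begin{restatable}{theorem}{ThmNonminimal}\label{t:nonmin}
Let $0<\lambda<\lambda_0$. For every initial law $\mu$,
\[
\mu\in\cD_\lambda\iff h_\lambda\,\bar\mu\in\cS\iff \bar\mu/\bar\nu_\lambda\in\cS .
\]
\end{restatable}

The minimal QSD behaves differently. Example \ref{x:light} exhibits a law that is stochastically smaller than $\nu_{\lambda_0}$ and is attracted to no QSD. To state the general criterion, let $\beta_1(z)$ be the smallest zero of $\theta\mapsto\psi_\theta(z)$, and put
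\[
\tau_\theta(x)=\partial_\theta\log h_\theta(x),\qquad w_\theta(z)=\big(-\partial_\theta^2\log\psi_\theta(z)\big)^{1/2},
\]
\begin{equation}\label{e:Gamma}
\Gamma_\mu(t)=\int\mu(dx)\int_x^\infty\ \inf_{0\le\theta<\beta_1(z)}\ \frac{e^{-\theta t}\,\psi_\theta(x)}{\psi_\theta(z)^2\,(1+\theta w_\theta(z))}\ s(dz).
\end{equation}
These quantities involve only positive solutions of the eigenvalue equation with a real parameter.

\begin{restatable}{theorem}{ThmMinimal}\label{t:min}
An initial law $\mu$ belongs to $\cD_{\lambda_0}$ if and only if, for every $\theta\in(0,\lambda_0)$,
\[
\int_{(x,\infty)}h_\theta\,d\mu=o\Big(e^{\theta\tau_\theta(x)}\,\Gamma_\mu(\tau_\theta(x))\Big)\qquad\text{as }x\to\infty .
\]
\end{restatable}

This test is less transparent than Theorem \ref{t:nonmin}. There are simpler criteria in two situations, which between them cover all drifts that behave like a power at infinity.

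\begin{restatable}{theorem}{ThmSimple}\label{t:simple}
\begin{itemize}
\item[i)] Suppose that $\lambda_0$ is an isolated eigenvalue of $L$. Then $\mu\in\cD_{\lambda_0}$ if and only if the function $N(x)=\int\psi_{\lambda_0}(x\wedge y)\,\mu(dy)$ belongs to $\cS$.
\item[ii)] The identity
\[
\cD_{\lambda_0}=\Big\{\mu:\int h_\theta\,d\mu<\infty\text{ for all }\theta<\lambda_0\Big\}
\]
holds if and only if $\liminf_{x\to\infty}v(x)/\tau(x)>0$.
\end{itemize}
\end{restatable}

\subsection{Comparison with existing results}
Convergence from compactly supported laws was studied in \cite{M61,CMSM95,SE07,KS12} for a regular boundary at $0$, and in \cite{C09,L12,HK} for a singular one. With a natural boundary at $\infty$, the singular case needed additional hypotheses near $0$. Theorem \ref{t:yaglom} ii) removes them and allows arbitrary $s$ and $m$.

To our knowledge, non-minimal domains have been treated only for special processes; see the discussion in \cite{Y24a}. Sufficient conditions are given in \cite{MPSM98,BAL} for Brownian motion with drift, in \cite{LSM00} for the Ornstein--Uhlenbeck process, in \cite{Y20} for Kummer diffusions, and in \cite{P26} for an absorbed random walk. Characterisations are known for branching processes. Rubin and Vere-Jones \cite{RVJ68} obtain regular variation for Galton--Watson processes. Li \cite{Li26} recently obtained a logarithmic tail condition, and a moment condition for the minimal QSD, for stable branching processes in a Brownian environment. These two kinds of answer correspond to the two extreme forms of $\cS$.

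The closest general results are Yamato's. In \cite[Theorem 1.1]{Y20} he proves that $\mu\in\cD_\lambda$ is equivalent to $G_\mu\in\cL(\lambda)$, under the hypothesis that an exponential law of $T_0$ determines the initial law. In \cite{Y22} he gives necessary conditions in terms of the moments of $T_0$. The uniqueness question goes back to Rogers \cite{R84}, who gave a sufficient condition; for birth-and-death processes see \cite{YY}. We show that uniqueness always holds in our setting (Proposition \ref{p:unique}). Theorem \ref{t:yaglom} i) then follows by Yamato's compactness argument.

The structure of hitting time laws used in Lemmas \ref{l:tail} and \ref{l:rep} is classical \cite{K80,K82,Yz90}, and Lemma \ref{l:mono} is the path-switching argument of \cite{KM59}. When $v$ is unbounded we localise the starting point given survival, and then study starting points that move with $t$. Li \cite{Li26} uses this scheme for his model, where explicit formulas are available. When $v$ is bounded we use Wiener's theorem, as is usual in converse problems for regular variation \cite{BGT,JMRS}.

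\subsection{Outline}
Section \ref{s:analytic} studies the law of $T_0$. The four theorems are proved in Sections \ref{s:red}--\ref{s:min}, and Section \ref{s:appl} treats power-like drifts.

\section{Analytic results}\label{s:analytic}

\subsection{Preliminaries}
Let $f^+$ denote the right derivative of $f$ with respect to $s$. We use the following standard facts; see \cite{IM,K80,KW82,Ko07}, and the accounts in \cite{Y20,Y24a}.

\begin{itemize}
\item[(F1)] Let $\beta_1(x)<\beta_2(x)<\cdots$ be the Dirichlet eigenvalues on $(0,x)$. They are nonincreasing in $x$ and larger than $\lambda_0$. The Green operator on $(0,x)$ has finite trace $\sum_k1/\beta_k(x)$, and
\[
\psi_\theta(x)=s(x)\prod_{k\ge1}\Big(1-\frac{\theta}{\beta_k(x)}\Big),\qquad\theta\in\C .
\]
\item[(F2)] The absorbed process has a continuous transition density with respect to $m$, given by $p(t,x,y)=\int e^{-at}\psi_a(x)\psi_a(y)\,\sigma(da)$. The support of the Radon measure $\sigma$ is the spectrum of $L$.
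\item[(F3)] For $\theta\le0$ we have $dh_\theta^+=-\theta h_\theta\,dm$, $h_\theta^+(\infty)=0$, $h_\theta(x)=\psi_\theta(x)\int_x^\infty\psi_\theta^{-2}\,ds$, and
\begin{equation}\label{e:green}
g_\theta(x,y):=\int_0^\infty e^{\theta t}p(t,x,y)\,dt=\psi_\theta(x\wedge y)h_\theta(x\vee y),\qquad h_\theta\psi_\theta^+-h_\theta^+\psi_\theta=1 .
\end{equation}
\end{itemize}
From \eqref{e:psi} we get $\bar\nu_\lambda=\psi_\lambda^+$. We also use Potter's bounds \cite{BGT}: if $F\in\cL(\lambda)$ and $\theta_1<\lambda<\theta_2$, then
\begin{equation}\label{e:potter}
C^{-1}e^{-\theta_2u}\le F(t+u)/F(t)\le Ce^{-\theta_1u},\qquad t,u\ge0 .
\end{equation}
The letters $c,C$ denote positive constants that may change from line to line.

\subsection{The absorption time from a fixed point}
Put
\[
\ell(t)=\int_{[\lambda_0,\lambda_0+1]}e^{-at}\,\sigma(da).
\]

\begin{lemma}\label{l:tail}
We have $\ell\in\cL(\lambda_0)$. For every $x>0$ the law of $T_0$ under $\Pr^x$ has a density, and $G_x(t)\sim\lambda_0^{-1}\psi_{\lambda_0}(x)\ell(t)$ as $t\to\infty$.
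\end{lemma}

\begin{proof}
By \eqref{e:green},
\[
h_\theta(x)=\frac{g_\theta(x,x)}{s(x)}\cdot\frac{s(x)}{\psi_\theta(x)},\qquad\theta\le0 .
\]
So $T_0$ has the law of an independent sum $A+A'$. Here $A$ has density $p(t,x,x)/s(x)$, and by (F1) $A'$ is a sum of independent exponential variables with rates $\beta_k(x)$. By (F2),
\[
\Pr(A>t)=\frac1{s(x)}\int e^{-at}\,\frac{\psi_a(x)^2}{a}\,\sigma(da).
\]
Since $\lambda_0=\min\operatorname{supp}\sigma$ and $\psi_{\lambda_0}(x)>0$, the range $a>\lambda_0+\ve$ is negligible as $t\to\infty$, both here and in $\ell(t)$. Hence $\ell\in\cL(\lambda_0)$ and $\Pr(A>t)\sim\psi_{\lambda_0}(x)^2\ell(t)/(\lambda_0s(x))$.

The variable $A'$ has exponential moments of every order below $\beta_1(x)$, and $\beta_1(x)>\lambda_0$. Thus \eqref{e:potter} and dominated convergence give
\[
G_x(t)/\Pr(A>t)\to\E e^{\lambda_0A'}=s(x)/\psi_{\lambda_0}(x).\qedhere
\]
\end{proof}

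The proof uses no square integrability near $0$. It follows that $h_\theta(x)$ is holomorphic in $\Re\theta<\lambda_0$, and that the differential equation for $h_\theta$ and \eqref{e:green} extend to this half-plane. Taking $\theta=0$ in \eqref{e:green} gives $\int s(x\wedge y)\,m(dy)=\E^xT_0<\infty$, so $\bar m$ is finite.

\begin{lemma}\label{l:mono}
For $t,u\ge0$, both $G_x(t)$ and $G_x(t+u)/G_x(t)$ are nondecreasing in $x$.
\end{lemma}

\begin{proof}
The first claim follows from the continuity of paths and the strong Markov property. For the second, take independent copies of the diffusion started at $x<y$, with absorption times $T$ and $T'$. On $\{t<T'\le t+u<T\}$ the paths meet before either is absorbed. Exchanging them after their first meeting preserves the joint law, so
\[
\Pr(t<T'\le t+u<T)\le\Pr(t<T\le t+u<T').
\]
Adding $\Pr(T\wedge T'>t+u)$ to both sides gives $G_x(t+u)G_y(t)\le G_x(t)G_y(t+u)$.
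\end{proof}

\begin{proposition}\label{p:twosided}
There is an absolute constant $C$ such that $C^{-1}\Gamma_\mu(t)\le G_\mu(t)\le C\,\Gamma_\mu(t)$ for all $\mu$ and all $t\ge0$.
\end{proposition}

\begin{proof}
For $x<z$ and $\theta<\beta_1(z)$ set
\[
M(\theta)=\frac{s(z)^2}{s(x)}\,\frac{\psi_\theta(x)}{\psi_\theta(z)^2}=\prod_k\frac{1-\theta/\beta_k(x)}{(1-\theta/\beta_k(z))^2}.
\]
Put $\beta=\beta_k(z)$ and $r=\beta_k(z)/\beta_k(x)\le1$. The $k$th factor is the moment generating function of the log-concave density $\beta e^{-\beta t}(r+(1-r)\beta t)$ on $(0,\infty)$. Log-concavity is preserved by convolutions and weak limits. So $M$ is the moment generating function of a log-concave variable $Z=Z_{x,z}$. By (F3) and uniqueness of Laplace transforms,
\begin{equation}\label{e:mix}
G_x(t)=\int_x^\infty\frac{s(x)}{s(z)^2}\,\Pr(Z_{x,z}>t)\,s(dz).
\end{equation}

Tilt the law of $Z$ by $e^{\theta Z}$, where $0\le\theta<\beta_1(z)$. The tilted density $f_\theta$ is log-concave, and its mean tends to $\infty$ as $\theta\uparrow\beta_1(z)$. Its variance $\varsigma^2=2w_\theta(z)^2-w_\theta(x)^2$ lies between $w_\theta(z)^2$ and $2w_\theta(z)^2$. Moreover,
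\[
\Pr(Z>t)=M(\theta)e^{-\theta t}\int_0^\infty e^{-\theta u}f_\theta(t+u)\,du .
\]
We recall three facts about a log-concave density with standard deviation $\varsigma$ \cite[Section 5]{LV07}. It is at most $1/\varsigma$; it is at least $c/\varsigma$ within distance $c\varsigma$ of its mean, with $c$ absolute; and it has mass at least $1/e$ to the right of its mean.

Hence the last integral is at most $2/(1+\theta\varsigma)$ for every $\theta$. It is at least $c'/(1+\theta\varsigma)$ for one value of $\theta$: take $\theta=0$ if $t\le\E Z$, and otherwise take the $\theta$ for which $f_\theta$ has mean $t$. So $\Pr(Z>t)$ is comparable, with absolute constants, to $\inf_\theta M(\theta)e^{-\theta t}/(1+\theta w_\theta(z))$. Insert this in \eqref{e:mix} and integrate against $\mu$.
\end{proof}

\subsection{The absorption time from a distant point}

\begin{lemma}\label{l:rep}
There are finite measures $\Pi_x$ on $[\lambda_0,\infty)$, increasing in $x$, such that $h_\theta=e^{H_\theta}$ with
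\[
H_\theta(x)=\int\frac{\theta a}{a-\theta}\,\Pi_x(da),\qquad\Re\theta<\lambda_0 .
\]
The total mass of $\Pi_x$ is $\tau(x)$, we have $v(x)=2\int a^{-1}\,\Pi_x(da)$, and the formulas \eqref{e:tauv} hold.
\end{lemma}

\begin{proof}
Let $L_y$ be the operator in $L^2((y,\infty),m)$ associated with absorption at $y$. Its spectrum lies in $[\lambda_0,\infty)$. The constant $1$ is square integrable on $(y,\infty)$; let $\omega_y$ be its spectral measure. For $\theta<0$ and $z>y$,
\[
h_\theta(z)/h_\theta(y)=\E^ze^{\theta T_y}=1+\theta\big((L_y-\theta)^{-1}1\big)(z).
\]
By (F3), $h_\theta^+(y)=\theta\int_{(y,\infty)}h_\theta\,dm$. Therefore
\[
\frac{h_\theta^+(y)}{h_\theta(y)}=\int\frac{\theta a}{a-\theta}\,\omega_y(da).
\]
Integrate against $s(dy)$, put $\Pi_x=\int_0^x\omega_y\,s(dy)$, and continue analytically in $\theta$. The remaining claims follow by differentiating at $\theta=0$. Indeed, $\omega_y$ has mass $\bar m(y)$, and $\int a^{-1}\,\omega_y(da)=\langle1,L_y^{-1}1\rangle=\int_y^\infty\bar m^2\,ds$.
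\end{proof}

Since $\infty$ is natural, $\tau$ is an increasing homeomorphism of $(0,\infty)$. Our theorems are invariant under such changes of variable. \emph{From now on, except in Section \ref{s:appl}, we assume that $\tau(x)=x$.} We have
\[
\tau_\theta(x)=\int\frac{a^2}{(a-\theta)^2}\,\Pi_x(da),\qquad v_\theta(x):=\partial_\theta^2H_\theta(x)=\int\frac{2a^2}{(a-\theta)^3}\,\Pi_x(da).
\]
For $0\le x\le y$ the measure $\Pi_y-\Pi_x$ is positive and has mass $y-x$. Hence, uniformly for $\theta$ in compact subsets of $[0,\lambda_0)$,
\begin{equation}\label{e:lip}
\begin{gathered}
0\le H_\theta(y)-H_\theta(x)\le C(y-x),\qquad y-x\le\tau_\theta(y)-\tau_\theta(x)\le C(y-x),\\
0\le v(y)-v(x)\le C(y-x),\qquad v\le v_\theta\le Cv .
\end{gathered}
\end{equation}
In particular $\cS$ is a multiplicative group that contains every function of the form $e^{o(v)}$. Taylor's formula gives
\begin{equation}\label{e:convex}
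H_{\theta'}\ge H_\theta+(\theta'-\theta)\tau_\theta+\tfrac12(\theta'-\theta)^2v,\qquad0\le\theta<\theta'<\lambda_0 .
\end{equation}

By Lemmas \ref{l:tail} and \ref{l:rep}, the map $x\mapsto G_x(t)$ is continuous for each $t>0$. It tends to $0$ as $x\to0$. It tends to $1$ as $x\to\infty$, because $H_{-1}(x)\le-cx$. The next two lemmas describe $T_0$ more precisely for large $x$.

\begin{lemma}\label{l:llt}
Suppose that $v(\infty)=\infty$. As $x\to\infty$, uniformly for $(\theta,u)$ in compact subsets of $(0,\lambda_0)\times\R$,
\[
G_x(\tau_\theta(x)+u)\sim\frac{\exp\big(H_\theta(x)-\theta\tau_\theta(x)-\theta u\big)}{\theta\sqrt{2\pi v_\theta(x)}} .
\]
\end{lemma}

\begin{proof}
We drop $x$ from the notation and put $d=\lambda_0-\theta$. Let $\chi$ be the characteristic function of $T_0-\tau_\theta$ under the law tilted by $e^{\theta T_0}$. By Lemma \ref{l:rep},
\[
\log\chi(\xi)=-\xi^2\int\frac{a^2}{(a-\theta)^3}\,\frac{a-\theta}{a-\theta-i\xi}\,\Pi_x(da).
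\]
Consequently
\[
\log\chi(\xi)=-\frac{v_\theta\xi^2}2\,(1+O(|\xi|)),\qquad|\chi(\xi)|\le\exp\Big(-\frac{v_\theta}2\,\frac{d^2\xi^2}{d^2+\xi^2}\Big).
\]
Fourier inversion of the function $y\mapsto(y\vee0)e^{-\theta y}$ gives
\[
\E^x[(T_0-\tau_\theta-u)\vee0]=\frac{e^{H_\theta-\theta\tau_\theta-\theta u}}{2\pi}\int_\R\frac{\chi(\xi)e^{-i\xi u}}{(\theta+i\xi)^2}\,d\xi .
\]
The range $|\xi|>d$ contributes $O(e^{-cv_\theta})$ to the integral. On $|\xi|\le d$ we rescale $\xi$ by $\sqrt{v_\theta}$ and use dominated convergence. Along any sequence with $x\to\infty$ and $\theta\to\theta_*\in(0,\lambda_0)$ we obtain
\[
\sqrt{2\pi v_\theta}\;e^{\theta\tau_\theta-H_\theta}\,\E^x[(T_0-\tau_\theta-u)\vee0]\to\theta_*^{-2}e^{-\theta_*u}.
\]
The left side is convex in $u$ and the limit is smooth, so the $u$-derivatives converge locally uniformly. This is the assertion.
\end{proof}

\begin{lemma}\label{l:W}
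Suppose that $v(\infty)<\infty$. The limit $\Phi(\theta)=\lim_{x\to\infty}(H_\theta(x)-\theta x)$ exists for $\Re\theta<\lambda_0$. Under $\Pr^x$, the variable $T_0-x$ converges in law to a centred nondegenerate variable $W$ with $\E e^{\theta W}=e^{\Phi(\theta)}$. For $\theta\in[0,\lambda_0)$ we have $0\le H_\theta(x)-\theta x\le\Phi(\theta)$ and $0\le\tau_\theta(x)-x\le C$.
\end{lemma}

\begin{proof}
We have $H_\theta(x)-\theta x=\theta^2\int(a-\theta)^{-1}\,\Pi_x(da)$. The measures $a^{-1}\Pi_x(da)$ increase to a nonzero finite measure, so dominated convergence applies. Finally, $\tau_\theta(x)-x=\int_0^\theta v_\eta(x)\,d\eta$.
\end{proof}

\subsection{The absorption time determines the initial law}

\begin{proposition}\label{p:unique}
If $G_\mu=G_{\mu'}$, then $\mu=\mu'$.
\end{proposition}

\begin{proof}
Let $\delta=\mu-\mu'$, so that $\int h_\theta\,d\delta=0$ for $\Re\theta\le0$. Fix $x$ and put $F(\theta)=\int g_\theta(x,y)\,\delta(dy)$. Since $|g_\theta(x,y)|\le g_0(x,y)\le s(x)$, the function $F$ is bounded on $\Re\theta\le0$, and it tends to $0$ as $\theta\to-\infty$. Subtracting $\psi_\theta(x)\int h_\theta\,d\delta$ and using \eqref{e:green}, we find
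\[
F(\theta)=-\int_{(0,x)}k_\theta(x,y)\,\delta(dy),\qquad k_\theta(x,y)=\psi_\theta(x)h_\theta(y)-h_\theta(x)\psi_\theta(y).
\]
The function $k_\theta(\cdot,y)$ solves the eigenvalue equation, with value $0$ and right derivative $1$ at $y$. Thus, for $x>y$,
\[
k_\theta(x,y)=s(x)-s(y)-\theta\int_{(y,x)}(s(x)-s(z))k_\theta(z,y)\,m(dz).
\]
Iterate this equation and compare the result term by term with the iteration of \eqref{e:psi}. We see that $k_\theta(x,y)$ extends to an entire function of $\theta$, and that
\[
|k_\theta(x,y)|\le\psi_{-|\theta|}(x)=s(x)\prod_k\big(1+|\theta|/\beta_k(x)\big)=e^{o(|\theta|)},
\]
because $\sum_k1/\beta_k(x)<\infty$.

So $F$ is an entire function of exponential type zero that is bounded on the imaginary axis. By the Phragm\'en--Lindel\"of theorem \cite[Chapter 6]{B54} it is constant, and hence zero. In particular $0=F(0)=\int_0^x(\bar\mu-\bar\mu')\,ds$. As $x$ is arbitrary, $\mu=\mu'$.
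\end{proof}

\section{Yaglom limits}

We write $G=G_\mu$ when there is no ambiguity. For a fixed $u>0$ put
\[
q_t(x)=\frac{G_x(t+u)}{G_x(t)},\qquad\pi_t(dx)=\frac{G_x(t)\,\mu(dx)}{G(t)} .
\]
Thus $\pi_t$ is the law of $X_0$ given $T_0>t$, and
\begin{equation}\label{e:avg}
G(t+u)/G(t)=\int q_t\,d\pi_t .
\end{equation}

\subsection{Reduction to the survival probability}\label{s:red}

\begin{lemma}\label{l:lower}
For every $\mu$ we have $\int[(e^{-\lambda_0u}-q_t)\vee0]\,d\pi_t\to0$. In particular
\[
\liminf_{t\to\infty}G(t+u)/G(t)\ge e^{-\lambda_0u},\qquad G(t)\ge e^{-\lambda_0t-o(t)} .
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{l:tail} and \ref{l:mono}, for $x\ge\ve$ we have $q_t(x)\ge q_t(\ve)\to e^{-\lambda_0u}$. Moreover $\pi_t((0,\ve))\le\mu((0,\ve))/\mu([\ve,\infty))$, which is small for small $\ve$.
\end{proof}

\ThmYaglom*

\begin{proof}
i) The Markov property gives $G(t+u)/G(t)=\int G_x(u)\,\mu_t(dx)$. If $\mu_t\to\nu$ weakly, this ratio tends to $G_\nu(u)$. So $G_\nu$ is multiplicative. It is positive and vanishes at infinity, and therefore equals $e^{-\lambda u}$ for some $\lambda>0$.

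Conversely, let $G\in\cL(\lambda)$. Lemma \ref{l:lower} shows that $\lambda\le\lambda_0$. Following \cite{Y20}, let $\nu$ be a weak limit point of $\mu_t$ on $[0,\infty]$. Then
\[
\nu(\{\infty\})+\int_{(0,\infty)}G_x(u)\,\nu(dx)=e^{-\lambda u},\qquad u>0 .
\]
Letting $u\to\infty$ and $u\to0$ shows that $\nu$ is carried by $(0,\infty)$. Hence $G_\nu=G_{\nu_\lambda}$, and $\nu=\nu_\lambda$ by Proposition \ref{p:unique}. So $\mu_t\to\nu_\lambda$ weakly.

The density of $\mu_{t+1}$ with respect to $m$ is $\frac{G(t)}{G(t+1)}\int p(1,x,\cdot)\,\mu_t(dx)$. By Scheff\'e's lemma, $x\mapsto p(1,x,\cdot)$ is a bounded continuous map into $L^1(m)$. So these densities converge in $L^1(m)$.

ii) For $x>1$ the ratio $G_x(t)/G_1(t)$ is nondecreasing in $t$ by Lemma \ref{l:mono}. It is therefore at most its limit $\psi_{\lambda_0}(x)/\psi_{\lambda_0}(1)$. For $x\le1$ it is at most $1$. Dominated convergence gives $G(t)\sim\lambda_0^{-1}\ell(t)\int\psi_{\lambda_0}\,d\mu$, and so $G\in\cL(\lambda_0)$.
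\end{proof}

\subsection{The non-minimal quasistationary distributions}

\ThmNonminimal*

We prove a slightly stronger statement.

\begin{proposition}\label{p:tauber}
Let $0<\lambda<\lambda_0$, and put $K=\log(h_\lambda\bar\mu)$ and $\gamma(t)=\log G(t)+\lambda t$. Then $G\in\cL(\lambda)$ if and only if $e^K\in\cS$. In that case
\begin{equation}\label{e:Kg}
K(x)=\gamma(\tau_\lambda(x))+o(v(x)),\qquad x\to\infty .
\end{equation}
\end{proposition}

Together with Theorem \ref{t:yaglom} i), this gives the first equivalence in Theorem \ref{t:nonmin}. For $\mu=\nu_\lambda$ we have $\gamma=0$, so
\begin{equation}\label{e:nuh}
h_\lambda\bar\nu_\lambda=e^{o(v)}\in\cS .
\end{equation}
This gives the second equivalence. It remains to prove the proposition.

\subsubsection{Unbounded variance}
Suppose that $v(\infty)=\infty$. Given $t$, let $x$ solve $\tau_\lambda(x)=t$ and put $V=v(x)$. Then $V\to\infty$ as $t\to\infty$.

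\smallskip
\textbf{Step 1} (an upper bound for $K$). Since $G\ge\bar\mu(y)G_y$, Lemma \ref{l:llt} gives
\begin{equation}\label{e:Kup}
K(y)\le\gamma(\tau_\lambda(y))+C+\tfrac12\log(1+v(y)),\qquad y\ge0 .
\end{equation}
We claim that each of the two conditions in the proposition implies that, as $t\to\infty$,
\begin{equation}\label{e:key}
K(y)\le\gamma(t)+o(V+|y-x|)\qquad\text{uniformly in }y\ge0 .
\end{equation}
If $e^K\in\cS$, then for each $\delta>0$ we have $|K(y)-K(x)|\le\delta(V+|y-x|)+C_\delta$ for all $x,y\ge0$. Combine this with \eqref{e:Kup} at the point $x$. If $G\in\cL(\lambda)$, then by \eqref{e:potter}
\begin{equation}\label{e:gslow}
|\gamma(t')-\gamma(t)|\le\delta|t'-t|+C_\delta,\qquad t,t'\ge0 .
\end{equation}
Combine this with \eqref{e:Kup} at the point $y$, and with \eqref{e:lip}.

\smallskip
\textbf{Step 2} (localising the starting point). Fix a small $\ve>0$ and let $I=(x-\ve V,x+2\ve V]$. We show that \eqref{e:key} implies $\pi_t(I)\to1$. For small $|\eta|$, Markov's inequality with exponent $\lambda+\eta$ and \eqref{e:lip} give
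\[
G_{y+1}(t)\le C\exp\big(H_\lambda(y)-\lambda t+\eta(\tau_\lambda(y)-t)+C\eta^2v(y)\big).
\]
Suppose that $|y-x|\ge\ve V$. Then $v(y)\le(C+1/\ve)|y-x|$ and $|\tau_\lambda(y)-t|\ge|y-x|$. Take $\eta$ with the sign of $x-y$, and with $|\eta|$ a small constant depending on $\ve$. This yields
\[
G_{y+1}(t)\le C\exp\big(H_\lambda(y)-\lambda t-c_\ve|y-x|\big).
\]
For large $t$, the complement of $I$ is covered by the intervals $(k,k+1]$, where $k\ge0$ is an integer with $|k-x|\ge\ve V$. Summing over these $k$ and using \eqref{e:key},
\[
\pi_t(I^c)\le\sum_k\frac{\bar\mu(k)G_{k+1}(t)}{G(t)}\le C\sum_ke^{K(k)-\gamma(t)-c_\ve|k-x|}\le C\sum_ke^{-c_\ve|k-x|/2}\to0 .
\]
In the next two steps the constants do not depend on $\ve$. By \eqref{e:lip}, for small $\ve$ we have
\begin{equation}\label{e:onI}
v(y)\ge V/2,\qquad|\tau_\lambda(y)-t|\le C\ve V\qquad(y\in\bar I).
\end{equation}

\textbf{Step 3} (sufficiency). Let $e^K\in\cS$. We have $\partial_\theta\tau_\theta(y)=v_\theta(y)\ge v(y)$. So by \eqref{e:onI}, for each $y\in I$ there is a $\theta$ with $|\theta-\lambda|\le C\ve$ and $\tau_\theta(y)=t$. Lemma \ref{l:llt} gives $q_t(y)=e^{-\theta u}(1+o(1))$, uniformly in $y\in I$. Apply \eqref{e:avg} and Step 2, and let $\ve\to0$. This shows that $G\in\cL(\lambda)$.

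\smallskip
\textbf{Step 4} (necessity). Let $G\in\cL(\lambda)$ and put $y=x-\ve V$. For large $t$, Step 2 and Markov's inequality give
\[
G(t)\le2\bar\mu(y)\,G_{x+2\ve V}(t)\le\exp\big(K(y)+C\ve V-\lambda t\big).
\]
By \eqref{e:gslow} and \eqref{e:onI}, it follows that $\gamma(\tau_\lambda(y))\le K(y)+C\ve v(y)$. The point $y$ depends continuously on $t$ and tends to infinity, so this holds for all large $y$. Since $\ve$ is arbitrary, \eqref{e:Kup} now gives \eqref{e:Kg}. Finally $e^{\gamma\circ\tau_\lambda}\in\cS$ by \eqref{e:gslow} and \eqref{e:lip}, and so $e^K\in\cS$. \qed

\subsubsection{Bounded variance}
Suppose that $v(\infty)<\infty$. Then $h_\lambda(x)\sim e^{\Phi(\lambda)+\lambda x}$ by Lemma \ref{l:W}. So $e^K\in\cS$ means exactly that $\bar\mu\in\cL(\lambda)$. It suffices to show that if one of $\bar\mu$ and $G$ belongs to $\cL(\lambda)$, then
\begin{equation}\label{e:breiman}
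G(t)\sim e^{\Phi(\lambda)}\bar\mu(t).
\end{equation}
This also gives \eqref{e:Kg}, because $\tau_\lambda(x)-x$ is bounded.

Let $R_t$ be a random variable with the continuous distribution function $x\mapsto G_x(t)$. Then $G(t)=\E\bar\mu(R_t)$. By Lemma \ref{l:W}, $R_t-t\to-W$ in law, and
\begin{equation}\label{e:chern}
\Pr(R_t\le t-k)=G_{t-k}(t)\le e^{\Phi(\theta)-\theta k},\qquad0\le k<t,\quad0<\theta<\lambda_0 .
\end{equation}

Let $F$ be whichever of $\bar\mu$ and $G$ is assumed to belong to $\cL(\lambda)$. In both cases $\bar\mu\le CF$, because $G(x)\ge\bar\mu(x)G_x(x)$ and $\liminf_{x\to\infty}G_x(x)\ge\Pr(W>0)>0$. Put $f_t(r)=\bar\mu(t+r)/F(t)$ for $r\ge-t$. For $\theta\in(\lambda,\lambda_0)$, \eqref{e:potter} gives
\begin{equation}\label{e:dom}
f_t(r)\le C\max(1,e^{-\theta r}).
\end{equation}
By Helly's theorem, every sequence $t\to\infty$ has a subsequence along which $f_t$ converges to a nonincreasing function $f$ at its continuity points. We have $f(r)\le Ce^{-\lambda r}$. The bounds \eqref{e:chern} and \eqref{e:dom} provide uniform integrability. So along this subsequence
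\begin{equation}\label{e:conv}
G(t+u)/F(t)=\E f_t(R_{t+u}-t)\to\E f(u-W)
\end{equation}
whenever $u-W$ is almost surely a continuity point of $f$. This excludes at most countably many $u\in\R$.

If $F=\bar\mu$, then $f(r)=e^{-\lambda r}$, and \eqref{e:conv} with $u=0$ is \eqref{e:breiman}.

If $F=G$, then \eqref{e:conv} says that $\E f(u-W)=e^{-\lambda u}$ for almost every $u$. So the bounded function $e^{\lambda r}f(r)-e^{-\Phi(\lambda)}$ is annihilated by convolution with the finite measure $e^{\lambda y}\,\Pr(W\in dy)$. The Fourier transform $e^{\Phi(\lambda+i\xi)}$ of this measure has no zeros. Convolving it with a Gaussian density gives an $L^1$ function with the same property, whose translates span a dense subspace of $L^1(\R)$ by Wiener's theorem. Hence $f(r)=e^{-\Phi(\lambda)-\lambda r}$ almost everywhere, and everywhere by monotonicity. The limit does not depend on the subsequence, and \eqref{e:breiman} follows. \qed

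\subsection{The minimal quasistationary distribution}\label{s:min}

\subsubsection{The integral test}

\ThmMinimal*

\begin{proof}
By Theorem \ref{t:yaglom} and Proposition \ref{p:twosided}, we must show that $G\in\cL(\lambda_0)$ if and only if, for every $\theta\in(0,\lambda_0)$,
\begin{equation}\label{e:test}
\int_{(x,\infty)}h_\theta\,d\mu=o\big(e^{\theta t}G(t)\big),\qquad t=\tau_\theta(x)\to\infty .
\end{equation}
Throughout the proof, $0<\theta<\theta'<\lambda_0$.

\smallskip
\textbf{Step 1} (sufficiency). By Lemma \ref{l:lower}, it is enough to show that
\begin{equation}\label{e:goal}
\limsup_{t\to\infty}G(t+u)/G(t)\le e^{-\theta u}.
\end{equation}
By \eqref{e:avg} and Lemma \ref{l:mono}, for every $x$,
\begin{equation}\label{e:split}
G(t+u)/G(t)\le q_t(x)+\pi_t((x,\infty)).
\end{equation}
If $v(\infty)=\infty$, choose $x$ with $\tau_\theta(x)=t$. Then $q_t(x)\to e^{-\theta u}$ by Lemma \ref{l:llt}. Also $\pi_t((x,\infty))\to0$, by Markov's inequality and \eqref{e:test}. This proves \eqref{e:goal}.

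If $v(\infty)<\infty$, then \eqref{e:test} and Lemma \ref{l:W} give $\bar\mu(x)=o(G(x))$. For fixed $k$ we have $G(t-k)=O(G(t))$ by Lemma \ref{l:lower}. Hence
\[
\pi_t((t-k,\infty))\le\bar\mu(t-k)/G(t)\to0 .
\]
To bound $q_t(t-k)$ we use the auxiliary law $\mu'(dy)=\theta e^{-\theta y}\,dy$, with corresponding measures $\pi_t'$. By \eqref{e:breiman}, $G_{\mu'}(t)\sim e^{\Phi(\theta)-\theta t}$. So \eqref{e:chern} with exponent $\theta'$ gives $\pi'_t((0,t-k])\le Ce^{-(\theta'-\theta)k}$. By Lemma \ref{l:mono},
\[
q_t(t-k)\big(1-Ce^{-(\theta'-\theta)k}\big)\le G_{\mu'}(t+u)/G_{\mu'}(t)\to e^{-\theta u}.
\]
Take $x=t-k$ in \eqref{e:split}, and let $t\to\infty$ and then $k\to\infty$. This proves \eqref{e:goal}.

\smallskip
\textbf{Step 2} (necessity). Let $G\in\cL(\lambda_0)$. We first show that
\begin{equation}\label{e:point}
\bar\mu(y)h_\theta(y)=o\big(e^{\theta\tau_\theta(y)}G(\tau_\theta(y))\big),\qquad y\to\infty .
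\end{equation}
Suppose that $v(\infty)=\infty$. Apply the inequality $\bar\mu(y)\le G/G_y$ at time $\tau_{\theta'}(y)$. By Lemma \ref{l:llt} and then \eqref{e:potter},
\[
\bar\mu(y)h_{\theta'}(y)\le C\sqrt{v(y)}\,e^{\theta'\tau_{\theta'}(y)}G(\tau_{\theta'}(y))\le C\sqrt{v(y)}\,e^{\theta'\tau_\theta(y)}G(\tau_\theta(y)).
\]
Now \eqref{e:convex} gives \eqref{e:point}, since $\sqrt v\,e^{-cv}\to0$.

Suppose that $v(\infty)<\infty$, and take $u=1$. By \eqref{e:avg} and Lemma \ref{l:lower}, $\int|q_t-e^{-\lambda_0}|\,d\pi_t\to0$. By Chebyshev's inequality there is a $k$ such that
\[
q_t(y)\ge G_y(t+1)\ge(1+e^{-\lambda_0})/2\qquad\text{whenever }y>t+k .
\]
Hence $\bar\mu(t+k)/G(t)\le2\pi_t((t+k,\infty))\to0$. Since $G\in\cL(\lambda_0)$, this gives $\bar\mu=o(G)$, and \eqref{e:point} follows from Lemma \ref{l:W}.

Finally, let $t=\tau_\theta(x)$. We have $\tau_\theta(x+j)\ge t+j$. So \eqref{e:lip}, \eqref{e:point} and \eqref{e:potter} give
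\[
\int_{(x,\infty)}h_\theta\,d\mu\le C\sum_{j\ge0}\bar\mu(x+j)h_\theta(x+j)\le o(1)\,e^{\theta t}G(t)\sum_{j\ge0}e^{-(\theta'-\theta)j}.
\]
This is \eqref{e:test}.
\end{proof}

\subsubsection{Two simpler criteria}
The following lemma produces laws that are not attracted.

\begin{lemma}\label{l:sparse}
Let $x_n\uparrow\infty$, and let $d_n\to\infty$ satisfy $v(x_n)=o(d_n^2)$ and $t_n:=x_n-d_n\to\infty$. Suppose that $\mu((x_{n-1},x_n))=0$ for $n\ge2$, and that $G_{x_{n-1}}(t_n)=o(\mu([x_n,\infty)))$. Then $\mu$ is attracted to no QSD.
\end{lemma}

\begin{proof}
We have $G(t_n)\le(1+o(1))\mu([x_n,\infty))$ and $G(t_n+1)\ge\mu([x_n,\infty))G_{x_n}(t_n+1)$. The last factor tends to $1$ by Chebyshev's inequality. So $G(t_n+1)/G(t_n)\to1$.
\end{proof}

\ThmSimple*

\begin{proof}[Proof of i)]
The idea is to move the absorbing boundary, so that $\lambda_0$ becomes a non-minimal parameter. Write $\psi=\psi_{\lambda_0}$; it belongs to $L^2(m)$. Lemma \ref{l:tail} now reads
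\begin{equation}\label{e:gaptail}
G_x(t)\sim c_0\psi(x)e^{-\lambda_0t},\qquad c_0=\sigma(\{\lambda_0\})/\lambda_0>0 .
\end{equation}

\textbf{Step 1} (moving the boundary). Choose $x_0>0$ with $\bar\mu(x_0)>0$. We may assume that $\mu$ is carried by $(x_0,\infty)$. Indeed, the mass in $(0,x_0]$ contributes $(c_1+o(1))e^{-\lambda_0t}$ to $G$, for some $c_1\ge0$, while the rest contributes at least $ce^{-\lambda_0t}$. It also adds only a constant to the nondecreasing function $N$ on $[x_0,\infty)$. So it affects neither of the two conditions.

Let $X^*$ be the diffusion absorbed at $x_0$, and let $\lambda^*\ge\lambda_0$ be the bottom of its spectrum. Then $\lambda^*>\lambda_0$. Otherwise there would be unit vectors in $L^2(m)$, vanishing on $(0,x_0]$, whose energies tend to $\lambda_0$. Since $\lambda_0$ is a simple isolated eigenvalue, a subsequence would converge to $\pm\psi/\|\psi\|$. This is impossible because $\psi>0$.

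The mean and variance of the absorption time of $X^*$ differ from $\tau$ and $v$ by constants, so $X^*$ has the same class $\cS$. By \eqref{e:gaptail}, $(\lambda_0-\theta)h_\theta(x)\to\lambda_0c_0\psi(x)$ as $\theta\uparrow\lambda_0$. Therefore
\[
h^*(x):=\E^xe^{\lambda_0T_{x_0}}=\lim_{\theta\uparrow\lambda_0}\frac{h_\theta(x)}{h_\theta(x_0)}=\frac{\psi(x)}{\psi(x_0)},\qquad x>x_0 .
\]

\textbf{Step 2} (replacing the last passage by an exponential time). Let $\zeta$ be an independent exponential variable with rate $\lambda_0$, and put $\tilde G(t)=\Pr^\mu(T_{x_0}+\zeta>t)$. We claim that $G\in\cL(\lambda_0)$ if and only if $\tilde G\in\cL(\lambda_0)$.

By the strong Markov property and \eqref{e:gaptail}, the ratio $G/\tilde G$ is bounded above and below. It converges if $\Pr^\mu(T_{x_0}>t-k)=o(G(t))$ for every $k$. In view of Lemma \ref{l:lower}, it therefore suffices to show that each of the two conditions implies
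\begin{equation}\label{e:small}
\Pr^\mu(T_{x_0}>t)=o(G(t)).
\end{equation}
We have $e^{\lambda_0t}\tilde G(t)=\E^\mu e^{\lambda_0(t\wedge T_{x_0})}$. The increment of this function over $[t-1,t]$ is at least $ce^{\lambda_0t}\,\Pr^\mu(T_{x_0}>t)$. So $\tilde G\in\cL(\lambda_0)$ implies \eqref{e:small}.

If $G\in\cL(\lambda_0)$, then $\mu_t\to\nu_{\lambda_0}$ in total variation. For each $k$, the Markov property gives
\[
\limsup_{t\to\infty}\frac{\Pr^\mu(T_{x_0}>t+k)}{G(t+k)}\le e^{\lambda_0k}\int_{(x_0,\infty)}\Pr^x(T_{x_0}>k)\,\nu_{\lambda_0}(dx).
\]
The right side tends to $0$ as $k\to\infty$, because $\int_{(x_0,\infty)}h^*\,d\nu_{\lambda_0}\le C\int\psi^2\,dm<\infty$. The claim follows.

\smallskip
\textbf{Step 3} (absorbing $\zeta$ into the initial law). For $y\ge x_0$ let $\nu^y$ be the QSD with parameter $\lambda_0$ of the diffusion absorbed at $y$. Under $\Pr^{\nu^y}$ the time $T_y$ has the law of $\zeta$. So $\tilde G$ is the survival function of $X^*$ started from $\mu'=\int\nu^y\,\mu(dy)$. Since $\lambda_0<\lambda^*$, Proposition \ref{p:tauber} applies to $X^*$. It shows that $\tilde G\in\cL(\lambda_0)$ if and only if $h^*\bar\mu'\in\cS$.

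Let $\varphi$ be the solution \eqref{e:psi} for $X^*$ with parameter $\lambda_0$. The corresponding solution for the boundary $y$ is $h^*(y)\varphi-\varphi(y)h^*$. Hence, for $x_0\le y\le x$,
\[
\frac{h^*(x)}{h^*(y)}\,\nu^y((x,\infty))=h^*(x)\varphi^+(x)-h^*(x)(h^*)^+(x)\,\frac{\varphi(y)}{h^*(y)} .
\]
The right side is nonincreasing in $y$, because $(h^*)^+\ge0$ and $\varphi/h^*$ increases by \eqref{e:green}. It equals $1$ at $y=x$. At $y=x_0$ it equals $e^{o(v(x))}$, by \eqref{e:nuh} applied to $X^*$. For $y>x$ we have $\nu^y((x,\infty))=1$. Integrating against $\mu(dy)$ gives
\[
h^*(x)\bar\mu'(x)=e^{o(v(x))}\int h^*(x\wedge y)\,\mu(dy)=e^{o(v(x))}N(x)/\psi(x_0).
\]
So $h^*\bar\mu'\in\cS$ if and only if $N\in\cS$.
\end{proof}

\begin{proof}[Proof of ii)]
If $\mu\in\cD_{\lambda_0}$, then $\int h_\theta\,d\mu=\E^\mu e^{\theta T_0}$ is finite for all $\theta<\lambda_0$, by \eqref{e:potter}.

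Suppose that $\liminf v(x)/x>0$ and that all these integrals are finite. Fix $\theta\in(0,\lambda_0)$ and let $t=\tau_\theta(x)$. Then $v(x)\ge2ct$ for large $x$, with $c$ depending on $\theta$. For $\theta'\in(\theta,\lambda_0)$, the function $H_{\theta'}-H_\theta$ is nondecreasing by Lemma \ref{l:rep}. So \eqref{e:convex} gives
\[
e^{-\theta t}\int_{(x,\infty)}h_\theta\,d\mu\le\exp\big(-\theta't-c(\theta'-\theta)^2t\big)\int h_{\theta'}\,d\mu .
\]
Choose $\theta'$ so close to $\lambda_0$ that $\theta'+c(\theta'-\theta)^2>\lambda_0$. The right side is then $o(G(t))$ by Lemma \ref{l:lower}. Thus \eqref{e:test} holds, and $\mu\in\cD_{\lambda_0}$.

Now suppose that $\liminf v(x)/x=0$. Put $\delta_n=\lambda_0/(2n)$ and choose increasing points $x_n\ge n$ with $v(x_n)\le x_n/n$. Let $\mu$ give $x_n$ a mass proportional to $a_n=e^{-(\lambda_0-\delta_n)x_n}$. For $0\le\theta<\lambda_0$ we have $H_\theta(x_n)\le\theta x_n+Cv(x_n)$, and so $\int h_\theta\,d\mu<\infty$. Take $d_n=\delta_nx_n/(4\lambda_0)$. Markov's inequality with exponent $\theta_n=\lambda_0-\delta_n/4$ gives
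\[
G_{x_{n-1}}(x_n-d_n)\le h_{\theta_n}(x_{n-1})\,e^{-\delta_nx_n/2}\,a_n .
\]
If each $x_n$ is chosen large enough given $x_{n-1}$, Lemma \ref{l:sparse} applies, and $\mu\notin\cD_{\lambda_0}$.
\end{proof}

\begin{example}\label{x:light}
We construct a law that is stochastically smaller than $\nu_{\lambda_0}$ and is attracted to no QSD. Let the generator be $\alpha(x)\frac{d^2}{dx^2}-\frac d{dx}$. Here $\alpha:[0,\infty)\to(0,1]$ is smooth, equals $1$ on arbitrarily long intervals, and satisfies $\int_0^x(\alpha+|\alpha'|)=o(\log x)$. Then $\tau(x)=x$. The positive supersolution $e^{x/2}$ shows that $\lambda_0\ge1/4$, and the long intervals show that $\lambda_0\le1/4$. Assumption \ref{a:main} holds.

The same supersolution gives $\E^ye^{T_x/4}\le e^{(y-x)/2}$ for $y>x$. So for $0\le\theta<1/4$, the function $k=H_\theta'$ takes values in $[0,1/2]$. It solves $k=\theta+\alpha(k'+k^2)$. Integrating by parts, we get $H_\theta(x)-\theta x=o(\log x)$ uniformly in $\theta$. By \eqref{e:convex}, $v(x)=o(\log x)$. Also $\psi_\theta^+\ge1/h_\theta$ by \eqref{e:green}, and letting $\theta\uparrow1/4$ gives
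\[
\bar\nu_{\lambda_0}(x)\ge e^{-x/4}x^{-o(1)} .
\]
On the other hand $\E^ye^{T_0/4}<\infty$, so the nonincreasing function $e^{t/4}\ell(t)$ is integrable. Hence $G_y(t)=O(e^{-t/4}/t)$ for each fixed $y$.

Let $\mu$ be obtained from $\nu_{\lambda_0}$ by moving the mass of $[x_n,x_{n+1})$ down to $x_n$, for each $n\ge1$. If $x_n$ grows fast enough, Lemma \ref{l:sparse} applies with $d_n=\sqrt{\log x_n}$.
\end{example}

\subsection{Applications to power-like drifts}\label{s:appl}
We return to \eqref{e:sde} and to its original coordinate.

\begin{corollary}\label{c:power}
Suppose that $0$ is accessible for \eqref{e:sde}, and that $b(x)\sim\kappa x^r$ as $x\to\infty$, with $\kappa>0$ and $0\le r\le1$. Then Assumption \ref{a:main} holds. Let $0<\lambda<\lambda_0$.
\begin{itemize}
\item[i)] If $r=0$, then
\begin{align*}
\mu\in\cD_\lambda&\iff\lim_{x\to\infty}\frac{-\log\bar\mu(x)}x=\kappa-\sqrt{\kappa^2-2\lambda},\\
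\mu\in\cD_{\lambda_0}&\iff\liminf_{x\to\infty}\frac{-\log\bar\mu(x)}x\ge\kappa-\sqrt{\kappa^2-2\lambda_0}.
\end{align*}
\item[ii)] If $0<r<1$, put $V(x)=1+\int_1^xy^{-3r}\,dy$. Then $\mu\in\cD_\lambda$ if and only if, for every $u>0$,
\[
\log\frac{\bar\mu(x+ux^rV(x))}{\bar\mu(x)}\sim-\frac{\lambda u}\kappa\,V(x)\qquad\text{as }x\to\infty .
\]
\item[iii)] If $r=1$, then $\mu\in\cD_\lambda$ if and only if $\bar\mu$ is regularly varying with index $-\lambda/\kappa$.
\end{itemize}
For $r>0$, the set $\cD_{\lambda_0}$ is given by Theorem \ref{t:simple} i). For $r=1$ this says that $N$ is slowly varying.
\end{corollary}

\begin{proof}
L'H\^opital's rule gives $\bar m\sim\rho/b$ and $s\sim1/(2b\rho)$ at infinity. By \eqref{e:tauv}, $\tau'\sim1/b$ and $v'\sim1/b^3$. In particular $s(\infty)=\tau(\infty)=\infty$. Moreover $s\bar m\sim1/(2b^2)$. By the Kac--Krein criterion \cite[Appendix I]{KW82}, $\lambda_0>0$, and the spectrum is discrete when $r>0$. (The interval $(0,1)$ contributes no essential spectrum, by (F1).)

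Let $r=0$. Then $v$ and $\tau$ are both of order $x$, so $f\in\cS$ means that $\log f(x)=o(x)$. On a half-line where $|b-\kappa|\le\ve$, compare $X$ with the Brownian motions with drifts $-(\kappa\pm\ve)$. This gives $\lambda_0\le\kappa^2/2$ and $H_\theta(x)/x\to\kappa-\sqrt{\kappa^2-2\theta}$ for $0\le\theta<\lambda_0$. Now apply Theorems \ref{t:nonmin} and \ref{t:simple} ii).

Let $r>0$. By Lemma \ref{l:rep}, the increments of $H_\lambda-\lambda\tau$ are bounded by a constant times those of $v$, and $v'=o(\tau')$. So $\mu\in\cD_\lambda$ if and only if $f=e^{\lambda\tau}\bar\mu$ belongs to $\cS$. If $r=1$, then $v$ is bounded and $\tau'\sim1/(\kappa x)$, which gives iii).

If $r<1$, then $v$ is of order $V$, and $\tau$ increases by $(u/\kappa+o(1))V(x)$ over $[x,x+ux^rV(x)]$. So the condition in ii) says that $\log f$ changes by $o(v(x))$ over each such interval. This clearly holds if $f\in\cS$. Conversely, if it holds for every $u$, it holds uniformly in $u\in[0,1]$ because $\bar\mu$ is monotone. Covering $[x,y]$ by consecutive intervals with $u\le1$ shows that $f\in\cS$.
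\end{proof}

For $r>1$ the point $\infty$ is an entrance boundary. Part ii) shows a transition at $r=1/3$. Above this value $V$ is bounded and ratios of tails must converge, while for $r\le1/3$ unbounded oscillations are allowed.

Part i) covers Bessel processes with an additional constant inward drift. After a change of variable it also covers subcritical branching diffusions in a Brownian environment, which form the diffusion case of \cite{Li26}. Part iii) covers the subcritical Feller diffusion and the Ornstein--Uhlenbeck process. For the latter, $b(x)=\kappa x$, $\lambda_0=\kappa$, and $\psi_{\lambda_0}(x)$ is a multiple of $x$. So a law is attracted to its minimal QSD exactly when $\int_0^x\bar\mu(y)\,dy$ is slowly varying.

\end{document}
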